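\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Brownian random continuum from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kiss and Solecki that independent two-sided Brownian motions almost surely
determine a non-degenerate indecomposable continuum. Both existence and indecomposability are deduced from one identity:
on average, Brownian motion halves a logarithmic distance between intervals.
\end{abstract}

\maketitle

\section{Introduction}

In this note, we simplify the proof of the main theorem of Kiss and Solecki \cite{KS}.
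(Terminology is collected in Section~\ref{S:def}.)
Their work goes back to a suggestion of Bing \cite{B} that refining chains at random might produce the pseudoarc.
Kiss and Solecki supplied a precise model and proved that the resulting continuum is indecomposable.
Casse and Curien \cite{CC}, taking this theorem as their starting point, then showed that the continuum is not the
pseudoarc. The proof in \cite{KS} is the only earlier proof of the theorem that we know of.

The model is built from independent two-sided Brownian motions $B_1, B_2,\dots$. The theorem says that, almost surely,
for every $k$ and every non-degenerate interval $J$ containing $0$, the images $(B_k\circ\cdots\circ B_n)(J)$ converge
to a non-degenerate interval $I_k$ that is the same for all $J$, and that the inverse limit of
\[
I_1\xleftarrow{\ B_1\ } I_2\xleftarrow{\ B_2\ } I_3\xleftarrow{\ B_3\ }\cdots
\]
is indecomposable.

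Here is the idea of our proof. Writing $\ell$ for length, we compare two intersecting intervals by means of
\[
\rho(I,J)=2\log\ell(I\cup J)-\log\ell(I)-\log\ell(J).
\]
Taking images commutes with taking unions, so Brownian scaling gives
\begin{equation}\label{E:half}
\E\rho\bigl(B(I),B(J)\bigr)=\tfrac12\,\rho(I,J).
\end{equation}
We iterate \eqref{E:half} starting from three pairs. The pair formed by $[0,1]$ and $B_{n+1}([0,1])$ shows that
a non-degenerate limit exists. The pair formed by $[0,1]$ and $J$ shows that the limit does not depend on $J$.
The pair formed by $I_{n+1}$ and one of its halves gives indecomposability.

For comparison, the proof in \cite{KS} is organized around three claims. The first compares the images of two fixed
nested intervals. The second uses tail estimates at all dyadic scales to trap the iterates between such intervals;
it is combined with the first through an $\varepsilon$--$\delta$ approximation. The third, needed for
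indecomposability, uses approximation by independent blocks to show that infinitely many $I_n$ contain a common
neighborhood of $0$. We retain only the computation of the expected logarithm of length that underlies the first claim,
and we need it for a single Brownian motion. The other two claims and the approximation have no counterpart below.

Several ideas are borrowed. The scaling of the length of iterated Brownian images was used by Curien and
Konstantopoulos \cite[Lemma~9]{CK}, and passing to its expected logarithm is due to \cite{KS}.
Proving that backward compositions converge by summing the expected distances between consecutive terms is a standard
method for random maps that contract on average; see \cite{L,DF}. Expressions of the form $2v(x\vee y)-v(x)-v(y)$,
also with logarithmic $v$, are familiar as distances on ordered sets; see \cite{M,OJ}. Testing indecomposability on
the coordinate projections of two subcontinua is classical \cite{Ku}, \cite[Chapter~II]{N}, and is also done in
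\cite{KS}. What we add is the identity \eqref{E:half} for pairs that need not be nested, and its application to the
random pairs listed above. No result of \cite{KS}, \cite{CC}, or \cite{CK} is assumed.

\section{Basic definitions}\label{S:def}

We put $\N=\{1,2,\dots\}$. An {\bf interval} is a set $I=[a,b]$ with real $a\le b$. Its length is $\ell(I)=b-a$.
It is {\bf non-degenerate} if $\ell(I)>0$, and {\bf suitable} if, in addition, $0\in I$.
Its {\bf halves} are $I^-=[a,\frac{a+b}2]$ and $I^+=[\frac{a+b}2,b]$. Limits of intervals refer to the Hausdorff metric
\[
\dist([a,b],[a',b'])=\max(|a-a'|,\,|b-b'|).
\]
For continuous $f\colon\R\to\R$, the interval $f(I)$ depends continuously on the pair $(f,I)$, where functions carry
the topology of locally uniform convergence. In particular, the random intervals appearing below are measurable.

A {\bf continuum} is a non-empty metric space that is compact and connected. It is {\bf indecomposable} if it is not
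the union of two proper subcontinua. Given intervals $I_n$ and continuous functions $f_n$ with $f_n(I_{n+1})=I_n$,
their {\bf inverse limit} is
\[
K=\Bigl\{(x_n)\in\prod_{n\in\N} I_n \Bigm| f_n(x_{n+1})=x_n\text{ for all }n\Bigr\}
\]
with the product topology. Such a space is always a continuum \cite[Theorem~2.4]{N}. Since each $f_n$ maps $I_{n+1}$
onto $I_n$, the $n$-th coordinate projection maps $K$ onto $I_n$.

A {\bf two-sided Brownian motion} is a process $(B(t))_{t\in\R}$ for which $(B(t))_{t\ge0}$ and $(B(-t))_{t\ge0}$ are
independent standard Brownian motions. Discarding a null set, we take all paths to be continuous and to vanish at $0$.
We use two textbook facts.
\begin{enumerate}
\item[(B1)] For $a\in\R$ and $t>0$, the process $t^{-1/2}(B(a+ts)-B(a))$, $s\ge0$, is a standard Brownian motion.
(It is continuous, and its increments are independent centered Gaussians with the right variances.)
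\item[(B2)] Each of $\max_{[0,1]}B$ and $-\min_{[0,1]}B$ is distributed as $|B(1)|$; see \cite[Theorem~2.21]{MP}.
\end{enumerate}

\section{The theorem and its proof}

Let $f_n\colon\R\to\R$, $n\in\N$, be continuous with $f_n(0)=0$. Following \cite{KS}, the sequence $(f_n)$
{\bf determines a continuum} if there are intervals $I_k\ni0$ such that
\[
\lim_n\,(f_k\circ\cdots\circ f_n)(J)=I_k\quad\text{for all $k\in\N$ and all suitable $J$.}
\]
In that case, continuity of $I\mapsto f_k(I)$ yields
\begin{equation}\label{E:onto}
f_k(I_{k+1})=I_k,
\end{equation}
and the inverse limit of this system is the {\bf continuum determined by} $(f_n)$. If all but finitely many $I_k$ are
non-degenerate, the sequence {\bf determines a non-degenerate continuum}.

\begin{theorem}[Kiss--Solecki \cite{KS}]\label{T:main}
Let $B_1,B_2,\dots$ be independent two-sided Brownian motions. Almost surely,
\begin{enumerate}
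\item[(i)] $(B_n)$ determines a non-degenerate continuum;
\item[(ii)] this continuum is indecomposable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $W_n=B_1\circ\cdots\circ B_n$. Call a pair of intervals $(I,J)$ {\bf linked} if both are non-degenerate and they
intersect. For such a pair, $I\cup J$ is an interval, and we set
\begin{equation}\label{E:rho}
\rho(I,J)=\log\frac{\ell(I\cup J)}{\ell(I)}+\log\frac{\ell(I\cup J)}{\ell(J)}\ \ge 0.
\end{equation}
Let $U=[0,1]$ and $D=\ell(B(U))$, where $B$ is a two-sided Brownian motion.

\smallskip

\noindent{\em Proof of (i).} We need the following two claims, which are verified right after (i) is derived from them.

\begin{claim}\label{C:det}
Every linked pair $(I,J)$ satisfies
\[
|\log\ell(I)-\log\ell(J)|\le\rho(I,J)\quad\text{and}\quad
\dist(I,J)\le\bigl(\ell(I)+\ell(J)\bigr)\,\rho(I,J).
\]
\end{claim}

\begin{claim}\label{C:half}
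The random variable $\log D$ is integrable. If $(I,J)$ is a random linked pair independent of $(B_1,\dots,B_n)$, then
$(W_n(I),W_n(J))$ is almost surely linked, and
\[
\E\rho\bigl(W_n(I),W_n(J)\bigr)=2^{-n}\E\rho(I,J).
\]
\end{claim}

Apply Claim~\ref{C:half} to the almost surely linked pairs $(U,B_{n+1}(U))$ and sum over $n\in\N$:
\[
\E\sum_n\rho\bigl(W_n(U),W_{n+1}(U)\bigr)=\E\rho\bigl(U,B(U)\bigr)\le\E\log\frac{(1+D)^2}{D}<\infty.
\]
So the series converges almost surely. When it does, the first inequality of Claim~\ref{C:det} shows that
$\ell(W_n(U))$ has a limit in $(0,\infty)$, and then the second shows that
$\sum_n\dist(W_n(U),W_{n+1}(U))<\infty$. Hence $W_n(U)$ converges to a suitable interval $I_1$.

For a fixed suitable $J$, Claim~\ref{C:half} gives
\[
\E\sum_n\rho\bigl(W_n(U),W_n(J)\bigr)=\rho(U,J)<\infty,
\]
so $\rho(W_n(U),W_n(J))\to0$ almost surely. By Claim~\ref{C:det}, $\ell(W_n(J))$ then stays bounded and
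$W_n(J)\to I_1$. Almost surely, this holds for all suitable $J$ with rational endpoints at once. An arbitrary suitable
$J$ satisfies $J'\subseteq J\subseteq J''$ for two such intervals, and $W_n(J')\subseteq W_n(J)\subseteq W_n(J'')$
forces $W_n(J)\to I_1$ as well.

The sequence $(B_k,B_{k+1},\dots)$ has the same law as $(B_1,B_2,\dots)$. It therefore yields, in the same way,
a suitable limit $I_k$, which is a measurable function of $(B_k,B_{k+1},\dots)$. This is (i).

\begin{proof}[Proof of Claim~\ref{C:det}]
The two terms in \eqref{E:rho} are non-negative, and their difference is $\log\ell(J)-\log\ell(I)$. This gives the first
inequality. For the second, let $u=\ell(I\cup J)$. Since $1-x\le\log(1/x)$ for $x>0$,
\[
|\min I-\min J|+|\max I-\max J|=\bigl(u-\ell(I)\bigr)+\bigl(u-\ell(J)\bigr)\le u\,\rho(I,J),
\]
and $u\le\ell(I)+\ell(J)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{C:half}]
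We have $\log|B(1)|\le\log D\le D$. The lower bound is integrable since $B(1)$ is a standard Gaussian, and the upper
bound is integrable by (B2).

For a fixed non-degenerate interval $A$, (B1) shows that $\ell(B(A))$ is distributed as $\ell(A)^{1/2}D$. Thus $B(A)$ is
almost surely non-degenerate, and
\begin{equation}\label{E:log}
\E\log\ell(B(A))=\tfrac12\log\ell(A)+\E\log D.
\end{equation}
Given a fixed linked pair $(I,J)$, use \eqref{E:log} for $A=I\cup J$, $I$, $J$ with coefficients $2$, $-1$, $-1$.
The terms $\E\log D$ cancel and $B(I\cup J)=B(I)\cup B(J)$, so
\[
\E\rho\bigl(B(I),B(J)\bigr)=\tfrac12\,\rho(I,J).
\]
As $\rho\ge0$, Tonelli's theorem shows that applying $B$ to a random linked pair independent of $B$ almost surely gives
a linked pair and halves the expectation of $\rho$. Now apply $B_n,B_{n-1},\dots,B_1$ in turn; each is independent of
the pair on which it acts.
\end{proof}

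\noindent{\em Proof of (ii).} The interval $I_{n+1}$ is independent of $(B_1,\dots,B_n)$, and $W_n(I_{n+1})=I_1$ by
\eqref{E:onto}. For either half, $\rho(I_{n+1},I_{n+1}^\pm)=\log2$. So, by Claim~\ref{C:half},
\[
\E\sum_n\rho\bigl(I_1,W_n(I_{n+1}^\pm)\bigr)=\log 2,
\]
and Claim~\ref{C:det} gives $\ell(W_n(I_{n+1}^\pm))\to\ell(I_1)$ almost surely. The same applies to each sequence
$(B_k,B_{k+1},\dots)$. Thus, almost surely, for all $k$ and both signs,
\begin{equation}\label{E:fill}
\lim_n\,\ell\bigl((B_k\circ\cdots\circ B_{n-1})(I_n^\pm)\bigr)=\ell(I_k).
\end{equation}

Fix an outcome satisfying (i) and \eqref{E:fill}, and suppose that the continuum $K$ determined by $(B_n)$ is the union
of subcontinua $L$ and $M$. Their $n$-th coordinate projections $L_n$ and $M_n$ are intervals with $L_n\cup M_n=I_n$.
One of them contains two of the three points $\min I_n$, $\max I_n$, and the midpoint of $I_n$, so it contains a half of
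$I_n$. By symmetry, we may assume that $L_n$ contains a half of $I_n$ for infinitely many $n$. Since
\[
L_k=(B_k\circ\cdots\circ B_{n-1})(L_n)\quad\text{for }n>k,
\]
\eqref{E:fill} implies $\ell(L_k)\ge\ell(I_k)$, that is, $L_k=I_k$, for every $k$. So each point of $K$ shares its $k$-th
coordinate, and hence its first $k$ coordinates, with a point of $L$. As $k$ is arbitrary, the closed set $L$ is dense
in $K$, and $L=K$.
\end{proof}

\section{Further observations}

We record two by-products, which play no part in the proof above.

\subsection{A stronger form of convergence}

Almost surely, for every $k$ and every non-degenerate interval $J$, whether or not it contains $0$,
\[
(B_k\circ\cdots\circ B_n)(J)=I_k\quad\text{for all sufficiently large }n.
\]
We first check convergence, for which it suffices to take $k=1$. Given $J$, fix a suitable $J'\supseteq J$.
Claim~\ref{C:half} gives $\rho(W_n(J),W_n(J'))\to0$ almost surely, so $W_n(J)\to I_1$ by Claim~\ref{C:det}.
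Squeezing between intervals with rational endpoints handles all $J$ at once.

Next, on a fixed non-degenerate interval, Brownian motion almost surely attains neither its maximum nor its minimum at
an endpoint; this follows from (B1), (B2), and the symmetry $t\mapsto -t$. By independence, the same is true of $B_k$ on
$I_{k+1}$. Continuity of $B_k$ then gives $B_k(A)=B_k(I_{k+1})=I_k$ for all intervals $A$ close enough to $I_{k+1}$.
For large $n$, we may take $A=(B_{k+1}\circ\cdots\circ B_n)(J)$.

\subsection{Other processes}

The law of Brownian motion entered the proof of Theorem~\ref{T:main} only through \eqref{E:log}. Let $X$ be any random
continuous function from $\R$ to $\R$ with $X(0)=0$. Suppose that there are $0<h<1$ and $c\in\R$ such that, for each
non-degenerate interval $A$, the variable $\log\ell(X(A))$ is integrable with mean $h\log\ell(A)+c$. Then
Claim~\ref{C:half} holds with $h^n$ in place of $2^{-n}$, and the expectations of the three series in the proof acquire
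a factor $h/(1-h)$. So Theorem~\ref{T:main} holds for independent copies of $X$.

An example is two-sided fractional Brownian motion with any Hurst index $h\in(0,1)$. It is $h$-self-similar with
stationary increments, so $\ell(X(A))$ is distributed as $\ell(A)^hD$, where now $D=\ell(X(U))$. Again
$\log|X(1)|\le\log D\le D$, and $D$ is integrable because the supremum norm of a centered Gaussian process with
continuous paths on $[0,1]$ is integrable \cite{F}.

\end{document}
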